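\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\fk}{\lie{k}}
\newcommand{\fl}{\lie{l}}
\newcommand{\bsl}{\backslash}
\newcommand{\ty}[1]{\mathrm{#1}}
\DeclareMathOperator{\rank}{rank}

\title{Double flag varieties of finite type by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,K)$ be a complex symmetric pair with $G$ simple. He, Nishiyama, Ochiai and Oshima determined the double flag varieties $G/P\times K/Q$ with finitely many $K$-orbits when $P$ or $Q$ is a Borel subgroup.

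We derive both of their lists from one criterion: the number of orbits is finite exactly when a Levi subalgebra has enough roots in the centralizer of every torus of $K$. The criterion is proved by a dimension count in a cotangent bundle, and the lists then follow from elementary inequalities. No classification of spherical modules or of triple flag varieties is used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$, let $\theta$ be an involution of $G$, and let $K=G^\theta$, which is connected and reductive. For parabolic subgroups $P\subset G$ and $Q\subset K$, the group $K$ acts diagonally on the \emph{double flag variety} $G/P\times K/Q$. Following Nishiyama and Ochiai \cite{NO}, one says that this variety is \emph{of finite type} if the number of orbits is finite. The corresponding question for triple flag varieties was studied by Littelmann \cite{Li}, Magyar--Weyman--Zelevinsky \cite{MWZ} and Stembridge \cite{St}.

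Write $B$ and $B_K$ for Borel subgroups of $G$ and $K$. The main result of He, Nishiyama, Ochiai and Oshima is the following classification.

\begin{itheorem}[{\cite[Theorems 5.2 and 6.2]{HNOO}}]\label{thm:main}
Let $P\ne G$ and $Q\ne K$.
\begin{enumerate}
\item $G/P\times K/B_K$ is of finite type, or equivalently $G/P$ is $K$-spherical, if and only if $(G,K,P)$ is listed in Table~\ref{tab:I}.
\item $G/B\times K/Q$ is of finite type, or equivalently $G/Q$ is $G$-spherical, if and only if $(G,K,Q)$ is listed in Table~\ref{tab:II}.
\end{enumerate}
\end{itheorem}

Their proof reduces each part to the sphericity of a module. It computes this module for each candidate and compares it with the classification of Kac \cite{Ka}, Benson--Ratcliff \cite{BR} and Leahy \cite{Le}. The Hermitian pairs are taken from Stembridge's classification. The survey \cite{FN1} presents the same method. The later classifications in \cite{AP1,AP2,vP} also rest on the list of spherical modules.

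In this paper we prove Theorem~\ref{thm:main} without these classifications and without computing any module. For a reductive Lie algebra $\lie h$, let $N(\lie h)$ be the number of its positive roots and let $d(\lie h)=N(\lie h)+\rank\lie h$ be the dimension of a Borel subalgebra. Put
\[
\nu(\g,\fk)=N(\g)-d(\fk).
\]
Let $\fl$ be the Levi subalgebra of $P$ in part (1), and that of $Q$ in part (2). In both parts, the necessary condition $\dim(G/P\times K/Q)\le\dim K$ reads $N(\fl)\ge\nu(\g,\fk)$. We show that this condition becomes sufficient once it is imposed on all \emph{blocks} $(\g',\fk')$, that is, on the irreducible symmetric pairs which occur in centralizers of tori of $K$. Precise definitions are in \S\,\ref{sec:prelim}.

\begin{itheorem}\label{thm:crit}
Suppose that $Q=B_K$ or $P=B$. Then $G/P\times K/Q$ is of finite type if and only if
\[
N(\fl'\cap\g')\ge\nu(\g',\fk')
\]
for every block $(\g',\fk')$ and every Weyl group conjugate $\fl'$ of $\fl$.
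\end{itheorem}

We still go through Cartan's list of symmetric pairs, but in each case we only have to count roots. Apart from textbook facts on algebraic groups and root systems, the one result quoted in the proof is the Brion--Vinberg theorem, recalled in \S\,\ref{sec:prelim}.

Theorem~\ref{thm:crit} has several precursors. The inequality for $(\g,\fk)$ itself is used in \cite{HNOO} to discard candidates. For $Q=B_K$ and $\rank K=\rank G$, the necessity of the inequalities is essentially Duckworth's dimension criterion \cite[Theorem 1.1]{Du}. For general linear groups, a necessary and sufficient condition of the same kind is the Tits form criterion of \cite{MWZ}, which comes from Kac's theorem on quivers; see also \cite{FN2}. That the answer depends only on $\fl$ is known from the theory of nil-equivalence \cite{AP1}. Our proof of sufficiency adapts an idea from Crawley-Boevey's work on quivers \cite{CB}, namely to detect indecomposable objects in a fiber of the moment map over a generic character.

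After fixing notation in \S\,\ref{sec:prelim}, we prove Theorem~\ref{thm:crit} in \S\,\ref{sec:crit}. The two parts of Theorem~\ref{thm:main} are proved in \S\,\ref{sec:I} and \S\,\ref{sec:II}. For completeness, \S\,\ref{sec:param} gives a condensed proof of the parametrization of orbits in \cite{HNOO}, which is not needed for the classification.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
Lie algebras are denoted by German letters, and $\lie{sp}_n$ has rank $n$. A superscript $S$ indicates the fixed points of a torus $S$, and a subscript $y$ indicates the stabilizer of a point $y$. Fix a maximal torus $T_K$ of $K$. Its centralizer $T$ is a maximal torus of $G$. Let $W$ and $W_K$ be the Weyl groups. Simple roots are numbered as in Bourbaki. A standard parabolic subgroup is described by the set $I$ of indices of the simple roots which are \emph{not} roots of its Levi factor.

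Let $H$ be a connected reductive group. A normal irreducible $H$-variety is \emph{spherical} if a Borel subgroup of $H$ has an open orbit on it. By the theorem of Brion \cite{Br} and Vinberg \cite{Vi}, this holds if and only if the Borel subgroup has finitely many orbits.

We treat two cases in parallel.
\begin{itemize}
\item \emph{Case I}: $Q=B_K$. Put $H=K$ and $Y=G/P$. We assume $T\subset P$ and let $\fl$ be the Levi subalgebra of $\lie p$ containing $\lie t$. A \emph{conjugate} of $\fl$ means a $W$-conjugate.
\item \emph{Case II}: $P=B$. Put $H=G$ and $Y=G/Q$. We assume $T_K\subset Q$ and let $\fl$ be the Levi subalgebra of $\lie q$ containing $\lie t_K$. A \emph{conjugate} of $\fl$ means a $W_K$-conjugate.
\end{itemize}
In both cases the $K$-orbits on $G/P\times K/Q$ correspond to $P\bsl G/Q$, and hence to the orbits on $Y$ of a Borel subgroup of $H$.

\subsection{}\label{sec:blocks}
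Let $S\subset T_K$ be a subtorus. Write $[\g^S,\g^S]=\bigoplus_i\g_i$ as a sum of minimal $\theta$-stable ideals, and put $\fk_i=\g_i\cap\fk$. We call each pair $(\g_i,\fk_i)$ a \emph{block}. We allow $\fk_i=\g_i$. The pair $(\g,\fk)$ is itself a block, and the other blocks are called \emph{proper}.

Let $S_i$ be the torus generated by $S$ and the maximal tori corresponding to $\lie t_K\cap\fk_j$ for $j\ne i$. Then $\g_i=[\g^{S_i},\g^{S_i}]$. In particular, a block of a block is a block. If $\theta$ is inner, then $T_K=T$ and the blocks correspond to the irreducible Levi subsystems of the root system of $\g$.

We say that $\fl$ is \emph{admissible} if it satisfies the inequalities of Theorem~\ref{thm:crit}. Blocks with $\nu\le0$ impose no condition, and a Levi subalgebra containing an admissible one is admissible. Moreover, $\fl$ is admissible if and only if $N(\fl)\ge\nu(\g,\fk)$ and $\fl'\cap\g'$ is admissible in $(\g',\fk')$ for all conjugates $\fl'$ and all proper blocks.

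\section{Reduction to a dimension count}\label{sec:crit}

In the first two statements, $H$ is any connected reductive group, $B_H=T_HU_H$ is a Borel subgroup with Lie algebra $\lie b=\lie t_H\oplus\lie u$, and $Y$ is any smooth irreducible $H$-variety.

\begin{lemma}\label{lem:moment}
If $\dim Y\le\dim B_H$, then the points $y\in Y$ with $\lie b_y\subset\lie u$ form finitely many $B_H$-orbits.
\end{lemma}

\begin{proof}
Identify $\lie h^*$ with $\lie h$ by an invariant form, so that $\lie b^*=\lie h/\lie u$. Let $\mu_H:T^*Y\to\lie h$ and $\mu:T^*Y\to\lie h/\lie u$ be the moment maps of $H$ and $B_H$. Fix a regular element $\lambda\in\lie t_H$.

Let $Y_c$ be the constructible set of points $y$ such that $\lie b_y\subset\lie u$ and $B_Hy$ has codimension $c$. For $y\in Y_c$, the restriction of $\mu$ to $T_y^*Y$ is the transpose of $\lie b\to T_yY$. Its kernel has dimension $c$. Its image is the annihilator of $\lie b_y$, which contains $\lambda$. So the part of $\mu^{-1}(\lambda)$ over $Y_c$ has dimension $\dim Y_c+c$.

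Let $\xi$ be a point of this part, lying over $y$. Then $\mu_H(\xi)\in\lambda+\lie u$ is regular semisimple. The stabilizer $\lie b_\xi$ centralizes this element and is contained in $\lie b_y\subset\lie u$, so $\lie b_\xi=0$. As for any moment map, the image of $d\mu_\xi$ is the annihilator of $\lie b_\xi$. Thus $\mu$ is a submersion at $\xi$, and we get
\[
\dim Y_c+c\le2\dim Y-\dim B_H\le\dim Y.
\]
Every orbit in $Y_c$ has dimension $\dim Y-c\ge\dim Y_c$, so there are only finitely many.
\end{proof}

\begin{proposition}\label{prop:tori}
The group $B_H$ has finitely many orbits on $Y$ if and only if
\begin{equation}\label{eq:tori}
\dim Y^S\le d(\lie h^S)-\dim S\qquad\text{for every subtorus }S\subset T_H.
\end{equation}
\end{proposition}

\begin{proof}
The connected reductive group $H^S/S$ acts on each component of the smooth variety $Y^S$. The right side of \eqref{eq:tori} is the dimension of its Borel subgroup $B_H^S/S$.

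For $y\in Y^S$, the tangent space to $(B_Hy)^S$ at $y$ is $(\lie b\cdot y)^S=\lie b^S\cdot y$. Hence the $B_H^S$-orbits in $(B_Hy)^S$ are open, and so they are finite in number. If $B_H$ has finitely many orbits on $Y$, it follows that $B_H^S/S$ has finitely many orbits on $Y^S$. This gives \eqref{eq:tori}.

Conversely, assume \eqref{eq:tori}. Every $B_H$-orbit contains a point $y$ such that some maximal torus $S$ of $(B_H)_y$ lies in $T_H$. Then $S$ is the identity component of $(T_H)_y$. A torus acting on a variety has only finitely many stabilizers, so only finitely many $S$ occur. The stabilizer of $y$ in $B_H^S/S$ contains no nontrivial torus, so its Lie algebra lies in the nilradical. By Lemma~\ref{lem:moment}, applied to $H^S/S$ and the components of $Y^S$, such points $y$ lie in finitely many orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
In Case I, each component of $Y^S$ is projective and $T$-stable. It therefore contains a point $wP$ with $w\in W$, and its dimension is $N(\g^S)-N((w\fl)^S)$.

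In Case II, after conjugating in $G$ it suffices to test \eqref{eq:tori} at the base point of $G/Q$, for $S\subset T_K$. The dimension of $Y^S$ at that point is
\[
\dim\g^S-\dim\lie q^S=N(\g^S)+d(\g^S)-d(\fk^S)-N(\fl^S).
\]
Replacing $\fl$ by a conjugate only permutes the tori $S$.

In both cases, then, \eqref{eq:tori} says that
\begin{equation}\label{eq:sum}
N(\fl'^{\,S})\ge N(\g^S)-d(\fk^S)+\dim S
\end{equation}
for all $S\subset T_K$ and all conjugates $\fl'$. We may enlarge $S$ to the identity component of the intersection of $K$ with the center of $G^S$, since this does not change $G^S$ and only strengthens \eqref{eq:sum}. Then $\fk^S=\operatorname{Lie}S\oplus\bigoplus_i\fk_i$, and \eqref{eq:sum} is the sum of the inequalities $N(\fl'\cap\g_i)\ge\nu(\g_i,\fk_i)$. Conversely, each of these is \eqref{eq:sum} for the torus $S_i$ of \S\,\ref{sec:blocks}.
\end{proof}

\section{Classification of $K$-spherical $G/P$}\label{sec:I}

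In this section we determine the admissible $\fl$ in Case I. We write $\fl$ as the centralizer of an element $x\in\lie t$, and call $x$ admissible if $\fl$ is. We abbreviate $N(\fl'\cap\g')$ and $\nu(\g',\fk')$ to $N$ and $\nu$. Note that $N$ is at least the semisimple rank of $\fl'\cap\g'$.

\subsection{Blocks of the classical pairs}\label{sec:classical}
The values of $\nu$ and the blocks are as follows. Primed parameters are at most the unprimed ones, and congruences are modulo $2$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
type & $(\g,\fk)$ & $\nu$ & blocks\\ \hline
$\ty{AIII}(p,q)$ & $\lie{sl}_{p+q},\ \lie s(\lie{gl}_p\oplus\lie{gl}_q)$ & $(p-1)(q-1)$ & $\ty{AIII}(p',q')$\\
$\ty{AI}(n)$ & $\lie{sl}_n,\ \lie{so}_n$ & $\lfloor(n-1)^2/4\rfloor$ & $\ty{AI}(n')$, $n'\equiv n$; \ $\ty A(m)$, $2m\le n$\\
$\ty{AII}(n)$ & $\lie{sl}_{2n},\ \lie{sp}_n$ & $n(n-2)$ & $\ty{AII}(n')$; \ $\ty A(m)$, $m\le n$\\
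$\ty{BDI}(p,q)$ & $\lie{so}_{p+q},\ \lie{so}_p\oplus\lie{so}_q$ & $\lfloor(p-1)(q-1)/2\rfloor$ & $\ty{BDI}(p',q')$, $p'\equiv p$, $q'\equiv q$;\\
&&& $\ty{AIII}(p',q')$, $2p'\le p$, $2q'\le q$\\
$\ty{CI}(n)$ & $\lie{sp}_n,\ \lie{gl}_n$ & $n(n-1)/2$ & $\ty{CI}(n')$; \ $\ty{AIII}(p,q)$, $p+q\le n$\\
$\ty{DIII}(n)$ & $\lie{so}_{2n},\ \lie{gl}_n$ & $n(n-3)/2$ & $\ty{DIII}(n')$; \ $\ty{AIII}(p,q)$, $p+q\le n$\\
$\ty{CII}(p,q)$ & $\lie{sp}_{p+q},\ \lie{sp}_p\oplus\lie{sp}_q$ & $2pq-p-q$ & $\ty{CII}(p',q')$; \ $\ty{AIII}(p',q')$
\end{tabular}
\end{center}
Here $\ty A(m)$ is the diagonal pair $(\lie{sl}_m\oplus\lie{sl}_m,\lie{sl}_m)$, for which $\nu=\binom{m-1}2$. To obtain the last column, split the natural representation into weight spaces of $S$. In type AIII each weight space gives a block. In the other types, the zero weight space gives a pair of the same type, and each pair of opposite nonzero weights gives a block $\ty A(m)$ or AIII. Factors $\lie{so}_m$ with $m\le4$ contribute only blocks with $\nu\le0$ and can be ignored.

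Write $x=(x_1,x_2,\dots)$ in the usual coordinates. Then $\fl'\cap\g'$ is the centralizer of a subfamily of these coordinates, or of two disjoint subfamilies for $\ty A(m)$. In types $B$, $C$, $D$ the coordinates may also change sign. As $\fl'$ varies, all subfamilies of the right size occur. All choices of signs occur as well, provided that in type $D$ some coordinate is left unused.

In type $A$, the number $N$ counts the pairs of equal coordinates. If $n$ coordinates take at most two values, then $N\ge\lfloor(n-1)^2/4\rfloor$. We say that $x$ has \emph{property} (A) if at most two values remain after a suitable coordinate is deleted. For such $x\in\lie{sl}_n$,
\begin{equation}\label{eq:A}
N\ge\lfloor(n-2)^2/4\rfloor\ge(p-1)(q-1)\qquad\text{whenever }p+q=n.
\end{equation}

In types $B_n$, $C_n$, $D_n$, we say that $x$ has \emph{shape} $(a_1,\dots,a_s\mid r)$ if it has $r$ zero coordinates and $s$ distinct nonzero absolute values, with multiplicities $a_1,\dots,a_s$. (Absolute values are understood as coordinates up to sign.) Then
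\[
N=\sum_i\binom{a_i}2+r^2\quad\text{in types $B$, $C$},\qquad
N=\sum_i\binom{a_i}2+r(r-1)\quad\text{in type $D$}.
\]

For each classical pair we give a condition on $x$ which passes to the blocks of the same type. To prove it sufficient, we need only check $N\ge\nu$ for all values of the parameters and examine the blocks $\ty A(m)$ or AIII. To prove it necessary, we exhibit a block with $N<\nu$. We assume $p\le q$ throughout.

\subsection{$(\lie{sl}_{p+q},\lie s(\lie{gl}_p\oplus\lie{gl}_q))$}\label{sec:AIII}
\emph{The element $x$ is admissible if and only if $p\le1$, or $p=2$ and $x$ takes at most three values, or $x$ has property {\rm(A)}.}

Put $n=p+q$. In the first case $\nu\le0$, in the second $N\ge n-3=\nu$, and in the third we use \eqref{eq:A}.

If none of the three holds, there are two possibilities. Either $p\ge2$ and $x$ takes at least four values; then $\ty{AIII}(2,2)$ gives $N=0<1$. Or $p\ge3$ and $x$ takes three values, each at least twice; then $\ty{AIII}(3,3)$ gives $N=3<4$.

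\subsection{$(\lie{sl}_n,\lie{so}_n)$ and $(\lie{sl}_{2n},\lie{sp}_n)$}\label{sec:AII}
The inequality $N\ge\binom{m-1}2$ for a block $\ty A(m)$ holds in the following two situations.
\begin{itemize}
\item[(a)] In one of the two subfamilies, all coordinates but at most one are equal.
\item[(b)] One subfamily takes at most two values, and the other has property (A).
\end{itemize}
This is clear for (a). For (b), let $p,q$ be the multiplicities in the first subfamily. By \eqref{eq:A}, $N\ge\binom m2-pq+(p-1)(q-1)=\binom{m-1}2$.

\emph{For $\ty{AI}(n)$, the element $x$ is admissible if and only if it takes at most two values.}

For such $x$ we have $N\ge\lfloor(n-1)^2/4\rfloor=\nu$, and (b) applies. If there are at least three values, then $\ty{AI}(3)$ gives $N=0<1$ for odd $n$, and $\ty{AI}(4)$ gives $N\le1<2$ for even $n$.

\emph{For $\ty{AII}(n)$, the element $x$ is admissible if and only if it has property {\rm(A)}, or all its coordinates but at most three are equal.}

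In the first case $N\ge(n-1)^2>\nu$, and (b) applies. In the second case (a) applies, and $N\ge(2n-3)(n-2)\ge\nu$ for $n\ge3$, while $\nu\le0$ for $n\le2$.

Any other $x$ takes three values each at least twice, or four values two of which are repeated, or at least five values. As the number of coordinates is even, there are then six coordinates among which no value occurs three times. They split into two triples of distinct values, and $\ty A(3)$ gives $N=0<1$.

\subsection{$(\lie{so}_{p+q},\lie{so}_p\oplus\lie{so}_q)$ and $(\lie{sp}_n,\lie{gl}_n)$}\label{sec:BDI}
Let $n$ be the rank of $\g$. Call $x$ \emph{thin} if it has at most one nonzero coordinate or has shape $(n\mid0)$.

\emph{A thin element is admissible for all pairs of type {\rm BDI} and {\rm CI}.}

In a block AIII it takes at most two values. For BDI and shape $(1\mid n-1)$ we have $N(\g)-N=p+q-2\le\lfloor p^2/4\rfloor+\lfloor q^2/4\rfloor=d(\fk)$. For BDI and shape $(n\mid0)$ we have $N=\binom n2\ge\nu$, because $(p-1)+(q-1)\le2n-1$. For CI the two shapes give $N=(n-1)^2$ and $N=\binom n2$, and both are at least $\nu=\binom n2$.

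\emph{For {\rm CI}, and for {\rm BDI} with $p\ge3$, only thin elements are admissible.}

If $x$ is not thin and $n\ge3$, it has a subfamily of three coordinates which is not thin. Indeed, take two nonzero coordinates, with different absolute values if possible, and a third coordinate, which is to be zero if that was impossible. For elements which are not thin, the formulas for $N$ give
\[
\begin{array}{c|ccccc}
&\ty{BDI}(3,3)&\ty{BDI}(3,4)&\ty{BDI}(4,4)&\ty{CI}(2)&\ty{CI}(3)\\ \hline
N&\le1&\le2&\le3&0&\le2\\
\nu&2&3&4&1&3
\end{array}
\]
Up to switching $p$ and $q$, one of these blocks is available in each case.

\emph{For {\rm BDI} with $p\le1$, every $x$ is admissible. For $p=2$, the element $x$ is admissible if and only if $s\le1$ in type $B$, or the $|x_i|$ take at most two values in type $D$.}

For $p\le1$ every block has $\nu\le0$. For $p=2$ the only blocks with $\nu>0$ are of the form $\ty{BDI}(2,q')$. For $\ty{BDI}(2,q)$ we have $\nu=n-1$ in type $B$ and $\nu=n-2$ in type $D$, and the stated condition makes the semisimple rank of $\fl$ at least $\nu$. If the condition fails, then $\ty{BDI}(2,3)$ or $\ty{BDI}(2,4)$ gives $N=0<1$.

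\subsection{$(\lie{so}_{2n},\lie{gl}_n)$ and $(\lie{sp}_n,\lie{sp}_p\oplus\lie{sp}_q)$}\label{sec:CII}
Call $x$ \emph{small} if it has at most two nonzero coordinates or has shape $(3\mid n-3)$. A small element has property (A) in every block AIII. To check $N\ge\nu$ for small elements, it suffices to consider the shapes $(1,1\mid n-2)$ and $(3\mid n-3)$.

\emph{For $\ty{DIII}(n)$, the element $x$ is admissible if it is small, or if all $|x_i|$ but at most one are equal. The converse holds for $n\ge5$.}

For the two small shapes, $N-\nu$ equals $\frac12(n-3)(n-4)$ and $\frac12(n-5)(n-6)$. Both are nonnegative. In the remaining case $N\ge\binom{n-1}2>\nu$, and property (A) holds in the blocks AIII.

Now let $n\ge5$ and take any other $x$. If $s=1$, it has a subfamily of shape $(4\mid2)$, and $\ty{DIII}(6)$ gives $N=8<9$. If $s\ge2$, the number of distinct values which can be produced by changing signs is $\sum_i\min(a_i,2)+\min(r,1)\ge4$. So $\ty{AIII}(2,2)$ gives $N=0<1$.

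For $n=4$, the triality automorphism exchanging $\alpha_1$ and $\alpha_4$ turns the pair into $\ty{BDI}(2,6)$. By \S\,\ref{sec:BDI}, this adds exactly one case, namely $I=\{2,3\}$.

\emph{For $\ty{CII}(p,q)$, the element $x$ is admissible if and only if it is small, or has shape $(n\mid0)$, or $p=2$ and $s\le1$, or $p\le1$ and $s\le2$.}

In each case the blocks AIII are covered by \S\,\ref{sec:AIII}. We have $\nu\le\frac12n^2-n\le\binom n2$, which settles the shape $(n\mid0)$. For the two small shapes, $N-(\frac12n^2-n)$ equals $\frac12(n-2)(n-4)$ and $\frac12(n-4)(n-6)$. Both are at least $-\frac12$, so the integer $N-\nu$ is nonnegative. For $p=2$ and shape $(a\mid r)$,
\[
N-\nu=\tfrac12(a-3)(a-4)+(r-1)(r-2)\ge0.
\]
For $p\le1$ and $s\le2$ we have $N\ge n-2\ge\nu$.

Take any other $x$, with $p\ge1$. If $s\ge3$, then $\ty{CII}(1,2)$ gives $N=0<1$. If $s=2$, then $p\ge2$ and there is a subfamily of shape $(3,1\mid0)$, $(2,2\mid0)$ or $(2,1\mid1)$. So $\ty{CII}(2,2)$ gives $N\le3<4$. If $s=1$, then $p\ge3$ and there is a subfamily of shape $(4\mid2)$ or $(5\mid1)$. So $\ty{CII}(3,3)$ gives $N\le11<12$.

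\subsection{The exceptional pairs}\label{sec:exc}
The inequality for $(\g,\fk)$ itself leaves the following candidates.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l}
$\g$ & $\fk$ & $\nu$ & types of $\fl\ne\g$ with $N(\fl)\ge\nu$\\ \hline
$\lie g_2$ & $\lie{sl}_2\oplus\lie{sl}_2$ & $2$ & none\\
$\lie f_4$ & $\lie{sp}_3\oplus\lie{sl}_2$ & $10$ & none\\
$\lie f_4$ & $\lie{so}_9$ & $4$ & $B_3$, $C_3$, $A_2A_1$ (two classes), $B_2$\\
$\lie e_6$ & $\lie{sp}_4$ & $16$ & $D_5$\\
$\lie e_6$ & $\lie{sl}_6\oplus\lie{sl}_2$ & $14$ & $D_5$, $A_5$\\
$\lie e_6$ & $\lie{so}_{10}\oplus\C$; \ $\lie f_4$ & $10$; \ $8$ & $D_5$, $A_5$, $D_4$, $A_4A_1$, $A_4$\\
$\lie e_7$ & $\lie{sl}_8$; \ $\lie{so}_{12}\oplus\lie{sl}_2$ & $28$; \ $25$ & $E_6$, $D_6$\\
$\lie e_7$ & $\lie e_6\oplus\C$ & $20$ & $E_6$, $D_6$, $A_6$, $D_5A_1$, $D_5$\\
$\lie e_8$ & $\lie{so}_{16}$; \ $\lie e_7\oplus\lie{sl}_2$ & $56$; \ $48$ & $E_7$
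\end{tabular}
\end{center}
For a root $\gamma$, let $\gamma^\perp$ denote the system of roots orthogonal to $\gamma$.

\emph{The types $D_5\subset E_6$ and $E_6\subset E_7$ are admissible for every $\theta$.}

Here we can take for $x$ a minuscule coweight, so that all roots take values in $\{0,\pm1\}$. The projection of a conjugate of $x$ to a simple factor of type $A$ takes at most two values, and its projection to one of type $D$ is thin. Hence it is admissible in every classical block; a block which is not simple has type $\ty A(m)$ and satisfies (b). In a block of type $E_6$ we have $N\ge20\ge\nu$, and in $E_7$ we have $N=36\ge\nu$.

\emph{The types $A_5\subset E_6$, $D_6\subset E_7$ and $E_7\subset E_8$ are not admissible if $\fk$ is one of $\lie{sl}_6\oplus\lie{sl}_2$, $\lie{so}_{12}\oplus\lie{sl}_2$, $\lie e_7\oplus\lie{sl}_2$, $\lie{sl}_8$, $\lie{so}_{16}$.}

The conjugates of $\fl$ are given by the systems $\gamma^\perp$. It suffices to find a block $\ty{BDI}(4,4)$, because any root $\gamma$ of this block gives $N=3<4$. For the first three pairs, $\theta$ acts on the root space of $\alpha$ by $(-1)^{\langle\alpha,\gamma^\vee\rangle}$, where $\gamma$ is a root of the factor $\lie{sl}_2$. So any subsystem $D_4$ containing $\gamma$ will do. For the last two pairs, use the standard coordinates in $\mathbb R^8$, in which the roots of $\fk$ are those with integral coordinates. Take the subsystem $D_4$ with simple roots
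\[
e_1-e_2,\quad e_3-e_4,\quad e_5-e_6,\quad\tfrac12(-1,1,-1,1,-1,1,-1,1).
\]

Four pairs remain.

\subsection{$(\lie f_4,\lie{so}_9)$}\label{sec:F4}
\emph{In both Case I and Case II, $\fl$ is admissible if and only if $N(\fl)\ge4$.}

Every proper block lies in a block of type $B_3$ or $C_3$, and $\fk$ contains all long roots. So a block $B_3$ has $\fk'=\lie{so}_6$ or $\lie{so}_7$, and all its blocks have $\nu\le0$. A block $C_3$ is $\gamma^\perp$ for a long root $\gamma$. It has type $\ty{CII}(1,2)$, with $\nu=1$, and its proper blocks have $\nu\le0$.

It is therefore enough to show that $N(\fl')\le3$ if no root of $\fl'$ is orthogonal to $\gamma$. Choose the positive roots $\alpha$ of $\fl'$ by the condition $\langle\alpha,\gamma^\vee\rangle>0$. A positive root which is not simple then has $\langle\alpha,\gamma^\vee\rangle\ge2$, so it equals $\gamma$. If there is no such root, then $N(\fl')$ is the semisimple rank of $\fl'$, which is at most $3$. Otherwise the component containing $\gamma$ is $A_2$. Any other component would be orthogonal to $\gamma$, so $N(\fl')=3$.

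\subsection{$(\lie e_6,\lie f_4)$}\label{sec:E6F4}
\emph{All candidates except $D_4$ are admissible.}

The roots of $\g$ restrict to the roots of $\fk$. Hence each $\g^S$ is $W_K$-conjugate to the standard Levi subalgebra of a $\theta$-stable set of simple roots. It follows that, up to $W_K$, a proper block lies in one of two blocks. The first is $\ty{BDI}(1,7)$, obtained by removing $\alpha_1$ and $\alpha_6$, and it imposes no condition. The second is $\ty{AII}(3)$, obtained by removing $\alpha_2$. Its root system is $\gamma^\perp$, where $\gamma$ is the highest root.

A conjugate of $D_4$ containing $\gamma$ meets $\gamma^\perp$ in $3A_1$. The multiplicities are $(2,2,2)$, and this is not admissible by \S\,\ref{sec:AII}.

Every other candidate contains a subsystem $A_4$. On any such subsystem, the roots take values in $\{0,\pm1,\pm2\}$ on $\gamma^\vee$, and the value $2$ occurs at most once. So the projection of $\gamma^\vee$ to $\lie{sl}_5$ takes at most two values or is a permutation of $(1,0,0,0,-1)$. In either case it has three equal coordinates, so $A_4\cap\gamma^\perp$ contains $A_2$. Thus three of the six coordinates in $\ty{AII}(3)$ are equal, and \S\,\ref{sec:AII} gives admissibility.

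\subsection{$(\lie e_6,\lie{so}_{10}\oplus\C)$ and $(\lie e_7,\lie e_6\oplus\C)$}
\emph{All candidates except $A_4\subset E_6$ and $D_5A_1,\,D_5\subset E_7$ are admissible.}

Let $\gamma$ be a root of $\fk$. For $\lie e_6$, the block $\gamma^\perp$ is $\ty{AIII}(2,4)$. A conjugate of $A_4$ containing $\gamma$ meets it in $A_2$. The multiplicities are $(3,1,1,1)$, which is not admissible by \S\,\ref{sec:AIII}. For $\lie e_7$, the block $\gamma^\perp$ is $\ty{DIII}(6)$. A conjugate of $D_5A_1$ with $\gamma\in D_5$ meets it in $A_3A_1A_1$, so $N=8<9$. This also excludes $D_5$.

For the other candidates, let $x$ be the sum of the fundamental coweights indexed by $I$. All roots take integral values in $[-2,2]$ on $x$. The subalgebra $\fk$ is the centralizer of a minuscule coweight $y$. Normalize the roots to have squared length $2$. Then
\begin{equation}\label{eq:norm}
|y|^2=\tfrac43\ \text{ in }\lie e_6,\qquad |x|^2\in\{\tfrac32,2,\tfrac72\}\ \text{ in }\lie e_7.
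\end{equation}
Consider a proper block with $\fk'\ne\g'$, and let $x'$ be the projection to it of a conjugate of $x$.

A block of type $A$ is AIII, and $x'$ takes at most three values. If $x'$ is not admissible, \S\,\ref{sec:AIII} yields a block $\ty{AIII}(3,3)$ in which a conjugate of $x$ projects to $(1,1,0,0,-1,-1)$ and $y$ projects to $\frac12(1,1,1,-1,-1,-1)$, up to order. This forces $|x|^2\ge4$ and $|y|^2\ge\frac32$, contrary to \eqref{eq:norm}.

A block of type $D_m$ is $\ty{BDI}(2,2m-2)$ or $\ty{DIII}(m)$. Up to order and signs, $x'$ is one of
\[
(2,0,\dots,0),\quad(\tfrac12,\dots,\tfrac12),\quad(\tfrac32,\tfrac12,\dots,\tfrac12),\quad(1^a,0^{m-a}).
\]
By \S\S\,\ref{sec:BDI} and \ref{sec:CII}, these are admissible, except possibly the last one when $a\ge4$ and $m-a\ge2$. That case needs $m\ge6$, hence $\g=\lie e_7$, and also $|x|^2\ge4$. So it does not occur.

Finally, a block $E_6\subset E_7$ has $\nu=10$. Make $x'$ dominant. The highest root has coefficients $(1,2,2,3,2,1)$ and takes a value at most $2$ on $x'$. So the centralizer of $x'$ has type $E_6$, $D_5$, $A_5$, $D_4$ or $A_4A_1$, and $N\ge11$.

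\medskip
It remains to express the classical conditions in terms of $I$. In type $A$, the set $I$ consists of the proper partial sums of the multiplicities, taken in any order. In the other types it consists of the partial sums of $a_1,\dots,a_s$, again in any order. In type $D$ we regard $(\dots\mid1)$ as $(\dots,1\mid0)$ and allow the nodes $n-1$ and $n$ to be exchanged. Together with Theorem~\ref{thm:crit}, this gives the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:I}
For $P\ne G$, the variety $G/P\times K/B_K$ is of finite type exactly in the cases of Table~\ref{tab:I}.
\end{theorem}

In both tables $1\le p\le q$, and $i,j$ are arbitrary indices. For $\g=\lie{so}_{2n}$, the subalgebra $\lie{gl}_n$ is the standard Levi subalgebra with $I=\{n\}$, and $\lie{so}_p\oplus\lie{so}_q$ is defined using the first fundamental representation.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.2}
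\begin{tabular}{c|c|l}
\hline
$\g$ & $\fk$ & $I$\\ \hline\hline
$\lie{sl}_n$ & $\lie{so}_n$ & $\{i\}$\\ \hline
$\lie{sl}_{2n}$ & $\lie{sp}_n$ & $\{i\}$, $\{i,i+1\}$, $\{1,i\}$, $\{i,2n-1\}$, $\{1,2,3\}$, $\{1,2,2n-1\}$,\\
&& $\{1,2n-2,2n-1\}$, $\{2n-3,2n-2,2n-1\}$\\ \hline
$\lie{sl}_n$ & $\lie s(\lie{gl}_p\oplus\lie{gl}_q)$ & $\{i\}$, $\{i,i+1\}$, $\{1,i\}$, $\{i,n-1\}$; \ $\{i,j\}$ if $p=2$; \ any if $p=1$\\ \hline
$\lie{so}_{2n+1}$ & $\lie{so}_p\oplus\lie{so}_q$ & $\{1\}$, $\{n\}$; \ $\{i\}$ if $p=2$; \ any if $p=1$\\ \hline
$\lie{so}_{2n}$, $n\ge4$ & $\lie{so}_p\oplus\lie{so}_q$ & $\{1\}$, $\{n-1\}$, $\{n\}$; \ $\{i\}$, $\{i,n-1\}$, $\{i,n\}$ if $p=2$; \ any if $p=1$\\ \hline
$\lie{so}_{2n}$, $n\ge4$ & $\lie{gl}_n$ & $\{1\}$, $\{2\}$, $\{3\}$, $\{n-1\}$, $\{n\}$,\\
&& $\{1,2\}$, $\{1,n-1\}$, $\{1,n\}$, $\{n-1,n\}$; \ $\{2,3\}$ if $n=4$\\ \hline
$\lie{sp}_n$ & $\lie{gl}_n$ & $\{1\}$, $\{n\}$\\ \hline
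$\lie{sp}_n$ & $\lie{sp}_p\oplus\lie{sp}_q$ & $\{1\}$, $\{2\}$, $\{3\}$, $\{n\}$, $\{1,2\}$; \ $\{i\}$ if $p\le2$; \ $\{i,j\}$ if $p=1$\\ \hline
$\lie f_4$ & $\lie{so}_9$ & $\{i\}$, $\{1,4\}$\\ \hline
$\lie e_6$ & $\lie{sp}_4$, \ $\lie{sl}_6\oplus\lie{sl}_2$ & $\{1\}$, $\{6\}$\\ \hline
$\lie e_6$ & $\lie{so}_{10}\oplus\C$ & $\{i\}$ with $i\ne4$; \ $\{1,6\}$\\ \hline
$\lie e_6$ & $\lie f_4$ & $\{i\}$ with $i\ne4$; \ $\{1,2\}$, $\{2,6\}$, $\{1,3\}$, $\{5,6\}$\\ \hline
$\lie e_7$ & $\lie{sl}_8$, \ $\lie{so}_{12}\oplus\lie{sl}_2$ & $\{7\}$\\ \hline
$\lie e_7$ & $\lie e_6\oplus\C$ & $\{1\}$, $\{2\}$, $\{7\}$\\ \hline
\end{tabular}
\medskip
\caption{$K$-spherical $G/P$}\label{tab:I}
\end{table}

\section{Classification of $G$-spherical $G/Q$}\label{sec:II}

We turn to Case II. Now $\fl$ is the centralizer in $\fk$ of an element $x\in\lie t_K$. The blocks and the numbers $\nu$ are the same as before. Many cases reduce to \S\,\ref{sec:I} by the following lemma, a variant of the comparisons made in \cite[Corollary 4.6, Lemmas 5.1 and 6.1]{HNOO}.

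\begin{lemma}\label{lem:transfer}
Suppose that $\fl\subset\fk$ is also a Levi subalgebra of $\g$. Then $\fl$ is admissible in Case II if and only if it is admissible in Case I.
\end{lemma}

\begin{proof}
Let $P=LU$ and $P^-=LU^-$ be opposite parabolic subgroups of $G$ with Levi subalgebra $\fl$. Put $U_K=U\cap K$ and $Q=LU_K$, and let $B_L$ be a Borel subgroup of $L$.

The Borel subgroup $B_LU^-$ of $G$ has an open orbit on $G/P$, with stabilizer $B_L$. Hence $G/Q$ is $G$-spherical if and only if $B_L$ has an open orbit on the fiber $P/Q\simeq U/U_K$. The Borel subgroup $B_LU_K$ of $K$ preserves the open cell $UP^-/P^-\simeq U$. Hence $G/P^-$ is $K$-spherical if and only if $B_L$ has an open orbit on $U_K\bsl U$. Inversion identifies these two $B_L$-varieties. The Brion--Vinberg theorem and Theorem~\ref{thm:crit} now give the claim.
\end{proof}

\subsection{Hermitian pairs and split pairs}
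For a Hermitian pair, $\fk$ is the standard Levi subalgebra obtained by removing one simple root $\alpha_c$. By Lemma~\ref{lem:transfer}, a set $I$ is admissible if and only if $I\cup\{c\}$ is in Table~\ref{tab:I}. This settles AIII, CI, DIII, BDI with $p=2$, and the two exceptional Hermitian pairs.

For $\ty{AI}(n)$ and for $(\lie g_2,\lie{sl}_2\oplus\lie{sl}_2)$, $(\lie f_4,\lie{sp}_3\oplus\lie{sl}_2)$, $(\lie e_6,\lie{sp}_4)$, $(\lie e_7,\lie{sl}_8)$, $(\lie e_8,\lie{so}_{16})$, we have $\nu=N(\fk)$. So no proper $\fl$ is admissible.

\subsection{$(\lie{so}_{p+q},\lie{so}_p\oplus\lie{so}_q)$ with $p\ne2$}
If $p=1$, all blocks have $\nu\le0$, so every $\fl$ is admissible. If $p\ge3$, there is a block $\ty{BDI}(p',q')$ with $p',q'\in\{3,4\}$, and it has $\nu=N(\fk')$. So an admissible $x$ vanishes on the coordinates of this block. Any coordinate can be moved into the block by $W_K$, and hence $x=0$.

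\subsection{$(\lie{sl}_{2n},\lie{sp}_n)$}\label{sec:AII2}
\emph{The element $x$ is admissible if and only if $n\le2$, or $x$ has at most one nonzero coordinate, or $n=3$ and $x$ has shape $(3\mid0)$.}

Here $x$ has $n$ coordinates. A block $\ty{AII}(m)$ or $\ty A(m)$ involves $m$ of them, with arbitrary signs. For $n\le2$ all blocks have $\nu\le0$. With at most one nonzero coordinate, $N\ge(m-1)^2$ in $\ty{AII}(m)$ and $N\ge\binom{m-1}2$ in $\ty A(m)$, as required. For the shape $(3\mid0)$, the only blocks with $\nu>0$ are $\ty{AII}(3)$, where $N=3=\nu$, and $\ty A(3)$, where $N\ge1=\nu$.

If $n\ge3$ and $x$ is not thin, three of its coordinates become distinct after sign changes, so $\ty A(3)$ gives $N=0<1$. If $x$ has shape $(n\mid0)$ with $n\ge4$, then $\ty{AII}(4)$ gives $N=6<8$.

\subsection{$(\lie{sp}_n,\lie{sp}_p\oplus\lie{sp}_q)$}
The coordinates of $x$ fall into two groups, of sizes $p$ and $q$. A block with parameters $(p',q')$ involves $p'$ coordinates of the first group and $q'$ of the second. Let $s=|I|$ be the number of factors $\lie{gl}_a$ of $\fl$.

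Suppose first that one group contains no zero. Then $\fl$ is a Levi subalgebra of $\g$, and Lemma~\ref{lem:transfer} and \S\,\ref{sec:CII} apply. For $s=1$, the subalgebra $\fl$ is $\lie{gl}_p\oplus\lie{sp}_q$ or $\lie{sp}_p\oplus\lie{gl}_q$. It is admissible if and only if $p\le2$ or the general linear factor has size at most $3$. For $s=2$, it is admissible if and only if $p=1$ or $x$ has exactly two nonzero coordinates. For $s\ge3$ it is not admissible.

Suppose next that both groups contain a zero. \emph{Then $x$ is admissible if and only if it has at most one nonzero coordinate, or $p=1$ and $s\le2$.}

In the first case, by symmetry we may assume that the block contains a nonzero coordinate in its first group. In $\ty{CII}(p',q')$ we get $N-\nu=(p'-q')^2-(p'-q')+1>0$. In $\ty{AIII}(p',q')$, the number $N$ is that of the multiplicities $(1,p'-1,q')$, so \eqref{eq:A} applies. In the second case the only blocks with $\nu>0$ are $\ty{CII}(1,q')$, and there $N\ge q'-1=\nu$.

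Take any other $x$. If $p=1$, then $s\ge3$ and $\ty{CII}(1,3)$ gives $N=1<2$. If $p\ge2$, there are at least two nonzero coordinates. When they lie in different groups, take each together with a zero; then $\ty{AIII}(2,2)$ gives $N=0<1$. When they lie in the same group, make them distinct by a sign change and add a zero. Together with two coordinates of the other group, they give $N\le1<2$ in $\ty{AIII}(3,2)$ or $\ty{AIII}(2,3)$.

\subsection{The remaining exceptional pairs}
For $\fk=\lie{sl}_6\oplus\lie{sl}_2$, $\lie{so}_{12}\oplus\lie{sl}_2$ and $\lie e_7\oplus\lie{sl}_2$, the only proper Levi subalgebra of $\fk$ with $N(\fl)\ge\nu$ is the one obtained by removing the root of the factor $\lie{sl}_2$. It is the Levi subalgebra of $\g$ which was excluded in \S\,\ref{sec:exc}.

For $(\lie f_4,\lie{so}_9)$, the condition is $N(\fl)\ge4$ by \S\,\ref{sec:F4}. This means $|I|=1$ or $I=\{1,2\}$.

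For $(\lie e_6,\lie f_4)$, the inequality $N(\fl)\ge8$ leaves the types $C_3$ and $B_3$. Their conjugates are the centralizers of $\delta^\vee$ for a long and a short root $\delta$ of $\fk$, respectively. By \S\,\ref{sec:E6F4} we need only examine the block $\ty{AII}(3)$, in which $\fk'=\lie{sp}_3$. Let $\delta$ be long. Either $\delta$ is a root of $\fk'$, or all roots of $\fk'$ take values in $\{0,\pm1\}$ on $\delta^\vee$. So the projection of $\delta^\vee$ has shape $(1\mid2)$ or $(3\mid0)$, or is zero. By \S\,\ref{sec:AII2}, the type $C_3$ is admissible. A short root $\delta$ of $\fk'$ gives the shape $(2\mid1)$, so the type $B_3$ is not.

\medskip
This proves the second part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:II}
For $Q\ne K$, the variety $G/B\times K/Q$ is of finite type exactly in the cases of Table~\ref{tab:II}.
\end{theorem}

In the rows where $c$ is given, the simple roots of $\fk$ are the $\alpha_i$ with $i\ne c$. They keep their numbers, which differs from the convention of \cite[Table 3]{HNOO}, and an entry is to be omitted if it is not such an index. In the other rows we use Bourbaki's numbering for $\fk$, with the simple roots of $\lie{sp}_q$ numbered $p+1,\dots,n$.

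\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
\hline
$\g$ & $\fk$ & $c$ & $I$\\ \hline\hline
$\lie{sl}_{2n}$ & $\lie{sp}_n$ && $\{1\}$; \ $\{3\}$ if $n=3$; \ any if $n=2$\\ \hline
$\lie{sl}_n$ & $\lie s(\lie{gl}_p\oplus\lie{gl}_q)$ & $p$ & $\{1\}$, $\{p-1\}$, $\{p+1\}$, $\{n-1\}$; \ $\{i\}$ if $p=2$; \ any if $p=1$\\ \hline
$\lie{so}_m$ & $\lie{so}_{m-1}$ && any\\ \hline
$\lie{so}_{2n}$, $n\ge4$ & $\lie{so}_2\oplus\lie{so}_{2n-2}$ & $1$ & $\{n-1\}$, $\{n\}$\\ \hline
$\lie{so}_{2n}$, $n\ge4$ & $\lie{gl}_n$ & $n$ & $\{1\}$, $\{n-1\}$\\ \hline
$\lie{sp}_n$ & $\lie{sp}_p\oplus\lie{sp}_q$ && $\{1\}$, $\{p+1\}$; \ $\{p\}$ if $p\le3$; \ $\{n\}$ if $p\le2$ or $q\le3$;\\
&&& $\{1,2\}$ if $p=2$; \ $\{p+1,p+2\}$ if $q=2$; \ $\{i\}$, $\{i,j\}$ if $p=1$\\ \hline
$\lie f_4$ & $\lie{so}_9$ && $\{i\}$, $\{1,2\}$\\ \hline
$\lie e_6$ & $\lie{so}_{10}\oplus\C$ & $1$ & $\{6\}$\\ \hline
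$\lie e_6$ & $\lie f_4$ && $\{1\}$\\ \hline
\end{tabular}
\medskip
\caption{$G$-spherical $G/Q$}\label{tab:II}
\end{table}

\section{Parametrization of $K$-orbits}\label{sec:param}

The paper \cite{HNOO} also describes the orbits for arbitrary $P$ and $Q$. The proof below is a shortened form of theirs. Here $G$ may be semisimple. Let $P$ and $P'=L'U'$ be parabolic subgroups containing a $\theta$-stable Borel subgroup $B\supset T$. Assume that $P'$ is $\theta$-stable and $T\subset L'$. Put $Q=P'\cap K=L'_KU'_K$, where the subscript $K$ means intersection with $K$. Write $P^g=g^{-1}Pg$.

\begin{theorem}[{\cite[Theorem 2.7]{HNOO}}]
Let $g=wv$, where $w\in N_G(T)$ runs through representatives of $W_P\bsl W/W_{P'}$ and $v$ runs through representatives of the finite set $(P^w\cap L')\bsl L'/L'_K$. Then
\[
K\bsl(G/P\times K/Q)\simeq\coprod_g\bigl((P^g\cap U')\bsl U'/U'_K\bigr)\big/(P^g\cap L'_K),
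\]
where $P^g\cap L'_K$ acts by conjugation.
\end{theorem}

\begin{proof}
The left side is $P\bsl G/Q$. The group $P^w\cap P'$ is generated by $T$ and root subgroups, so it equals $(P^w\cap L')\ltimes(P^w\cap U')$. Conjugating by $v\in L'$ gives the same decomposition for $P^g\cap P'$.

Put $R=L'_KU'\supset Q$. Then
\[
P\bsl PwP'/R\simeq(P^w\cap P')\bsl P'/R\simeq(P^w\cap L')\bsl L'/L'_K.
\]
By the Bruhat decomposition, the elements $g$ therefore represent $P\bsl G/R$. Finally, $P\bsl PgR/Q$ is the set of orbits of $P^g\cap R=(P^g\cap L'_K)\ltimes(P^g\cap U')$ on $R/Q\simeq U'/U'_K$. The first factor acts by conjugation and the second by left translation.
\end{proof}

\end{document}
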